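\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\C}{\mathcal C}

\title{The coefficient problem for the Kaplan classes\\ beyond the range of Brannan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functions $(1+\omega z)^{\alpha}(1-z)^{-\beta}$, $|\omega|=1$, of Brannan's conjecture are the simplest members of the Kaplan class $K(\alpha,\beta)$. The choice $\omega=1$ is known to maximise every Maclaurin coefficient over the whole class when $\beta\ge1$ and $\alpha+\beta\ge2$. Here the remaining range is treated. For $0<\alpha<1$, $\beta>\alpha$ and every $n$, odd or even, the function maximising the $n$th coefficient is shown to be unique up to rotation. It is a real Schwarz--Christoffel product, singled out by a sign condition on one sine polynomial. This settles the coefficient problem for symmetric close-to-convex functions of every order. The behaviour of the sharp bound as $n\to\infty$ is then found throughout the remaining range. For $\beta<1$ it has a limit, given by the conformal radius of a domain built from a hypocycloid. For $1<\beta<2-\alpha$ it exceeds the coefficient of $(1+z)^\alpha(1-z)^{-\beta}$ by an amount whose leading term is computed explicitly. No numerical computation is used.
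\end{abstract}

\section{Introduction}

We first describe the extremal problem from which Brannan's conjecture arose. For $\alpha,\beta>0$ and $|\omega|=1$ write
\begin{equation}\label{eq:A}
\frac{(1+\omega z)^{\alpha}}{(1-z)^{\beta}}=\sum_{n=0}^\infty A_n(\alpha,\beta,\omega)z^n,
\qquad A_n=A_n(\alpha,\beta,1),
\end{equation}
and put
\[
\lambda=\beta-\alpha,\qquad \gamma=\min\{\alpha,\beta\},\qquad \kappa=\tfrac12\pi(1-\gamma).
\]
The \emph{Kaplan class} $K(\alpha,\beta)$ of Sheil-Small \cite{SS78,SS83} consists of the functions
\begin{equation}\label{eq:K}
f=\frac{Hg}{H(0)},\qquad g(z)=\exp\Bigl\{-\lambda\int_{|y|=1}\ln(1-yz)\,d\nu(y)\Bigr\},
\end{equation}
where $\nu$ is a probability measure and $H$ is analytic and zero-free in $|z|<1$ with $|\arg H|\le\frac12\pi\gamma$. It contains the functions \eqref{eq:A}. With $[z^n]f$ denoting the $n$th Maclaurin coefficient, the problem is to find
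\[
M_n=M_n(\alpha,\beta)=\max\bigl\{\bigl|[z^n]f\bigr|: f\in K(\alpha,\beta)\bigr\}\qquad(n=1,2,3,\ldots).
\]

Given a set $\Theta$ of $d\ge0$ angles $0<\theta_1<\dots<\theta_d<\pi$, let $\theta_0=0$, $\theta_{d+1}=\pi$, and
\begin{equation}\label{eq:fTheta}
f_\Theta(z)=\frac{(1+z)^{(-1)^d\alpha}}{(1-z)^{\beta}}\prod_{j=1}^d\bigl(1-2z\cos\theta_j+z^2\bigr)^{(-1)^{j-1}\alpha}=\sum_{k=0}^\infty a_k(\Theta)z^k .
\end{equation}
Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$, $\beta>\alpha$ and $n\ge1$. There is exactly one set $\Theta$ for which
\begin{equation}\label{eq:sign}
(-1)^j\sum_{k=1}^n a_{n-k}(\Theta)\sin(k\theta)\ge0\qquad(\theta_j\le\theta\le\theta_{j+1},\ j=0,\dots,d),
\end{equation}
and it has $d\le n-1$ elements. Every $f\in K(\alpha,\beta)$ satisfies
\[
\bigl|[z^n]f\bigr|\le a_n(\Theta),
\]
with equality if and only if $f(z)=f_\Theta(yz)$ for some $|y|=1$.
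\end{theorem}

The problem comes from the theory of functions of bounded boundary rotation. Brannan, Clunie and Kirwan \cite{BCK}, Aharonov and Friedland \cite{AF}, and Brannan \cite{Br} solved the coefficient problem for these, and for close-to-convex functions of any order, by reducing it to the inequality $|A_n(\alpha,\beta,\omega)|\le A_n$. This work and its continuations \cite{SS83,Ko,PW} give
\begin{equation}\label{eq:known}
M_n=A_n\qquad(\beta\ge1,\ \alpha+\beta\ge2).
\end{equation}
Also $M_n(\alpha,\alpha)=2\alpha$ for $\alpha\le1$, by Rogosinski's theorem on subordination \cite{Ro}. For $0<\alpha<\beta<2-\alpha$ the equality \eqref{eq:known} already fails when $n=2$; see \cite{Ko,PW}.

Brannan \cite{Br} conjectured that $|A_n(\alpha,\beta,\omega)|\le A_n$ nevertheless persists for odd $n$. This was proved for $\beta=1$ in \cite{DCS,BR} and for $\alpha=\beta$ in \cite{RS}. Dunster \cite{D1,D2} has recently treated all $\alpha,\beta\in(0,1]$ by uniform approximations combined with numerical minimisation. These results concern the one-parameter family \eqref{eq:A}, and outside the range \eqref{eq:known} they do not bound $M_n$. Theorem~\ref{thm:main} shows that, once the whole class is admitted, the symmetry predicted by Brannan holds with no condition on the parity of $n$: the extremal function can always be taken to have real coefficients.

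The set $\Theta$ depends on $n$ and is in general given only implicitly. Our other two theorems describe $M_n$ explicitly for large $n$. For $0<\gamma<1$ consider the hypocycloidal arch
\begin{equation}\label{eq:Z}
Z(\vartheta)=e^{-i\gamma\vartheta}(\gamma\cos\vartheta+i\sin\vartheta)\qquad(|\vartheta|\le\tfrac12\pi).
\end{equation}
Its argument increases from $-\kappa$ to $\kappa$. Define the even function $Y$ by $Y(\arg Z(\vartheta))=\ln|Z(\vartheta)|$, with $Y(x)=+\infty$ for $|x|>\kappa$.

\begin{theorem}\label{thm:limit}
Let $\alpha>0$, $0<\beta<1$ and $\alpha\ne\beta$. Let $r(\Omega)$ be the conformal radius at $0$ of the starlike domain
\[
\Omega=\bigl\{te^{i\varphi}:\ |\varphi|\le\pi,\ 0\le t<\exp\bigl(-\tfrac2\lambda Y(\tfrac12\lambda\varphi)\bigr)\bigr\}.
\]
Then $\displaystyle\lim_{n\to\infty}M_n=2\,r(\Omega)^{(\alpha-\beta)/2}$.
\end{theorem}

\begin{theorem}\label{thm:gap}
Let $0<\alpha<1$ and $1<\beta<2-\alpha$. Then
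\[
M_n-A_n\sim2^{\alpha-\beta}\alpha(1-\alpha)\left\{\frac{(1+\alpha)\Gamma(\beta)}{2^\beta n^{\beta-1}}\right\}^{(1+\alpha)/(1-\alpha)}\qquad(n\to\infty).
\]
\end{theorem}

The line $\beta=1$ between these two regimes is among the cases that can be evaluated for every $n$.

\begin{corollary}\label{cor}
Let $0<\alpha<1$ and $\beta>\alpha$.
\begin{enumerate}
\item[(i)] $M_n=A_n$ if and only if $\sum_{k=1}^nA_{n-k}\sin(k\theta)\ge0$ on $[0,\pi]$.
\item[(ii)] $M_n(\alpha,1)=1+\alpha$ for all $n$. The extremal function is $(1-z)^{-1}\{(1-z^{n+1})/(1-z^n)\}^\alpha$.
\item[(iii)] If $\beta\le1$, then $M_n\le M_1=\alpha+\beta$ for all $n$.
\end{enumerate}
\end{corollary}

Together with \eqref{eq:known} and Rogosinski's theorem, these results give the behaviour of $M_n$ as $n\to\infty$ for every $\alpha,\beta>0$.

\begin{remark}
A function $F(z)=z+\sum c_{mn+1}z^{mn+1}$ is $m$-fold symmetric and close-to-convex of order $\alpha$ precisely when $F'(z)=f(z^m)$ with $f\in K(\alpha,\alpha+2/m)$. The sharp bound for $|c_{mn+1}|$ is therefore $M_n/(mn+1)$. It was known for $\alpha\ge1-1/m$ (see \cite{Ko}), and Theorem~\ref{thm:main} supplies all smaller orders.

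If instead $F$ has boundary rotation at most $k\pi$, with $k>2$, then $f\in K(\frac{k-2}{2m},\frac{k+2}{2m})$ by \cite{Ko}, where the case $k\ge2m$ is settled. For $2m-2<k<2m$, Theorem~\ref{thm:gap} shows that the maximum of $(mn+1)|c_{mn+1}|$ is $A_n+o(1)$.
\end{remark}

\begin{remark}
We do not determine that last maximum exactly, nor $M_n$ for fixed $n$ when $\beta<\min\{1,\alpha\}$. Brannan's conjecture itself is neither used nor reproved.
\end{remark}

\begin{remark}
The duality arguments below are of the kind familiar in Hardy spaces \cite[Chap.~8]{Du}, and it is classical that variational methods lead to Schwarz--Christoffel products (see, for example, \cite{Pi}). The main difficulty is that the direction of the coefficient is free, so that the problem is not convex. This is dealt with in Section~\ref{sec:main}. Lemma~\ref{lem:twoscale} combines Rogosinski's bound with the idea of two-scale convergence \cite{Al}, and Lemma~\ref{lem:sine} rests on the Laplace integrals of \cite{D1,D2}. The proofs of the more technical lemmas are collected in Section~\ref{sec:lemmas}.
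\end{remark}

\section{Sectorial representations}\label{sec:rep}

For $0<\gamma<1$ let $\C_\gamma$ be the convex cone of analytic functions in $|z|<1$ with values in the closed sector $|\arg v|\le\frac12\pi\gamma$ (vertex included). We use the following standard facts \cite{Du}. For $1<p<1/\gamma$ such a function $H$ lies in the Hardy space $\mathbb H^p$, with norm at most $C_p|H(0)|$. If $H\not\equiv0$, it is zero-free and is determined by $|H(0)|$ and its boundary argument. The latter can be any measurable function bounded in modulus by $\frac12\pi\gamma$. On the unit circle we write $z=e^{i\theta}$.

In this section and the next, $0<\alpha<1$ and $\beta>\alpha$, so that $\gamma=\alpha$ and $\lambda>0$. Put
\[
L(H)=[z^n]\,H(z)(1-z)^{-\lambda}.
\]
By the product theorem of Brickman, Hallenbeck, MacGregor and Wilken \cite{BHMW}, each $g$ in \eqref{eq:K} has the form
\begin{equation}\label{eq:hull}
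g(z)=\int_{|y|=1}(1-yz)^{-\lambda}\,d\nu'(y)
\end{equation}
with a probability measure $\nu'$. Since $\C_\alpha$ is invariant under rotations of $z$, it follows that $M_n=\max_\chi\mu(\chi)$, where
\begin{equation}\label{eq:mu}
\mu(\chi)=\max\bigl\{\Re\,e^{-i\chi}L(H):\ H\in\C_\alpha,\ |H(0)|\le1\bigr\}\qquad(-\pi<\chi\le\pi).
\end{equation}
The maximum is taken over a compact convex set. The function $\mu$ is continuous and even, and $H=1$ shows that it is positive for $|\chi|<\frac12\pi$.

Given $H$ and $\chi$, set
\begin{equation}\label{eq:R}
f=H(1-z)^{-\lambda},\qquad b_k=e^{-i\chi}[z^k]f,\qquad
R(\theta)=-\Im\Bigl\{\tfrac12b_n+\sum_{k=1}^nb_{n-k}e^{-ik\theta}\Bigr\}.
\end{equation}
We regard the trigonometric polynomial $R$ also as an entire function of $\theta$, and as a Laurent polynomial in $z$. For any $w$ analytic in the disc, comparison of coefficients gives
\begin{equation}\label{eq:basic}
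e^{-i\chi}[z^n](fw)=w(0)\Re b_n-\frac i\pi\int R(\theta)\,w(e^{i\theta})\,d\theta,
\end{equation}
where the integral is over one period of a line $\Im\theta=\text{const}>0$. If $z^nRw\in\mathbb H^1$ the path can be moved to the real axis, and then
\begin{equation}\label{eq:basicre}
\Re\,e^{-i\chi}[z^n](fw)=\Re w(0)\,\Re b_n+\frac1\pi\int_{-\pi}^\pi R\,\Im w\,d\theta .
\end{equation}

\begin{lemma}\label{lem:bang}
Suppose $\mu(\chi)>0$. The maximum in \eqref{eq:mu} is attained by a unique function $H_\chi$, which depends continuously on $\chi$ and has $|H_\chi(0)|=1$. The associated polynomial $R=R_\chi$ satisfies
\begin{equation}\label{eq:bang}
\arg H_\chi(e^{i\theta})=\tfrac12\pi\alpha\,\sgn R_\chi(\theta)\quad\text{a.e.}
\end{equation}
Moreover $\mu'(\chi)=\Im b_n$, and if this vanishes then $R_\chi(0)=0$.
\end{lemma}

\begin{proof}
Let $H$ be a maximiser. By homogeneity $|H(0)|=1$, so $R$ has exact degree $n$. Given a measurable $u$ with $|u|\le\frac12\pi\alpha$, choose $\ell\in\mathbb H^2$ with $\Im\ell=u-\arg H$ and $\Re\ell(0)=0$. Then $He^{t\ell}$ is admissible for $0\le t\le1$. Differentiating at $t=0$ and using \eqref{eq:basicre}, we find $\int R\,(u-\arg H)\,d\theta\le0$. This proves \eqref{eq:bang}.

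The mean of two maximisers is a maximiser, so its boundary values also lie on the two edges of the sector. As the sector has opening less than $\pi$, the two functions have the same boundary argument, and hence coincide. Continuity follows from uniqueness and compactness. The difference $\mu(\chi')-\mu(\chi)$ lies between the values of $\Re\{(e^{-i\chi'}-e^{-i\chi})L(H)\}$ at $H=H_\chi$ and at $H=H_{\chi'}$. Hence $\mu'(\chi)=\Im b_n$.

Finally, $H(e^{i\sigma}z)$ is admissible for all real $\sigma$, so $\Im\,e^{-i\chi}L(zH')=0$. Since $zH'(1-z)^{-\lambda}=zf'-\lambda zf/(1-z)$, this says that $n\Im b_n=\lambda\Im\sum_{k<n}b_k$. Thus $R(0)=-(\frac12+n/\lambda)\Im b_n$.
\end{proof}

By \eqref{eq:bang}, $H_\chi$ is a constant multiple of a finite product of factors $(1-e^{-it}z)^{\pm\alpha}$. There is one factor for each sign change $t$ of $R_\chi$, and its exponent is $-\alpha$ where $R_\chi$ passes from negative to positive. In particular $z^nR_\chi/H_\chi$ is bounded, and
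\begin{equation}\label{eq:onesided}
R_\chi\,\Im(H/H_\chi)\le0\quad\text{a.e., for every }H\in\C_\alpha .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The essential point is that $\mu$ attains its maximum only at $\chi=0$. We confine the maxima to the interval $(-\kappa,\kappa)$, and show that $\mu$ has no local minimum there.

\begin{lemma}\label{lem:confine}
If $\mu(\chi)=M_n$, then $|\chi|<\kappa$.
\end{lemma}

\begin{proof}
Take $H=H_\chi$. Since $|b_n|\le M_n=\Re b_n$, we have $\Im b_n=0$, so $R$ has mean value zero. Fix $0<\sigma<2\pi$ and let $\ell=\ln\{(1-z)/(1-e^{-i\sigma}z)\}$. Then $fe^{t\ell}/H(0)\in K(\alpha,\beta)$ for $0\le t\le\lambda$, and therefore $\Re\,e^{-i\chi}[z^n](f\ell)\le0$. Now $\Im\ell$ equals $\frac12\sigma-\pi$ on $(0,\sigma)$ and $\frac12\sigma$ on $(\sigma,2\pi)$. So \eqref{eq:basicre} gives $\int_0^\sigma R\,d\theta\ge0$. By periodicity this holds for all real $\sigma$. Hence $R$ passes from negative to positive at $\theta=0$, and $H$ contains the factor $(1-z)^{-\alpha}$.

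Now take $w=z/\{(1-z)^2H\}$ in \eqref{eq:basic}. The function $z^nRw$ is $\mathcal O(|1-z|^{\alpha-1})$, so it lies in $\mathbb H^1$. Since $z/(1-z)^2=-|1-z|^{-2}$ on the circle, we obtain
\[
e^{-i\chi}\,[z^{n-1}](1-z)^{-\lambda-2}=\frac1\pi\int_{-\pi}^\pi\frac{iR}{H\,|1-z|^2}\,d\theta .
\]
The coefficient on the left is positive. By \eqref{eq:bang}, the integrand has argument $\kappa$ where $R>0$ and $-\kappa$ where $R<0$. Both signs occur, and so $|\chi|<\kappa$.
\end{proof}

\begin{lemma}\label{lem:slope}
If $|\chi|<\kappa$, then $R_\chi'(0)>0$.
\end{lemma}

\begin{proof}
From \eqref{eq:R},
\[
R_\chi'(0)=\Re\sum_{k=1}^nkb_{n-k}=\Re(e^{-i\chi}J),\qquad J=[z^{n-1}]\,H_\chi(z)(1-z)^{-\lambda-2}.
\]
Each coefficient of $H_\chi/(1-z)^2$ is the integral of $H_\chi$ against a positive multiple of a Fej\'er kernel, and the coefficients of $(1-z)^{-\lambda}$ are positive. Hence $J\neq0$ and $|\arg J|\le\frac12\pi\alpha$. Consequently $|\arg(e^{-i\chi}J)|<\frac12\pi$.
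\end{proof}

The third ingredient is proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:local}
If $|\chi_0|<\kappa$ and $\mu'(\chi_0)=0$, then $\mu$ has a strict local maximum at $\chi_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\mu(\chi_1)=M_n$ with $\chi_1\ne0$. As $\mu$ is even, we may assume $\chi_1>0$, and then $\chi_1<\kappa$ by Lemma~\ref{lem:confine}. The minimum of $\mu$ on $[-\chi_1,\chi_1]$ is attained at an interior point, which contradicts Lemma~\ref{lem:local}. Hence $\mu(\chi)=M_n$ only for $\chi=0$.

By uniqueness $H_0(z)=\overline{H_0(\bar z)}$. Thus $H_0(0)=1$, the $b_k$ are real, and $R_0=\sum_{k=1}^nb_{n-k}\sin(k\theta)$. Let $\Theta$ be the set of sign changes of $R_0$ in $(0,\pi)$; it has at most $n-1$ elements. By Lemma~\ref{lem:slope}, $R_0$ is positive on the right of $0$. Therefore \eqref{eq:bang} shows that $H_0(1-z)^{-\lambda}=f_\Theta$. So \eqref{eq:sign} holds, and $M_n=a_n(\Theta)$.

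Conversely, let $\Theta$ be any set satisfying \eqref{eq:sign}, and put $H_\Theta=(1-z)^\lambda f_\Theta$. Its boundary argument is odd, and equals $\frac12(-1)^j\pi\alpha$ on $(\theta_j,\theta_{j+1})$. Hence $H_\Theta\in\C_\alpha$, and it satisfies \eqref{eq:bang} and \eqref{eq:onesided} with $\chi=0$ and its own polynomial $R$. Taking $w=H/H_\Theta$ in \eqref{eq:basicre} gives
\begin{equation}\label{eq:cone}
\Re L(H)\le a_n(\Theta)\,\Re H(0)\qquad(H\in\C_\alpha).
\end{equation}
The choice $H=1$ shows that $a_n(\Theta)>0$. Hence $H_\Theta$ attains $\mu(0)$, so $H_\Theta=H_0$, and $\Theta$ is unique.

Finally, let $f$ in \eqref{eq:K} be extremal, normalised by $|H(0)|=1$. By \eqref{eq:hull}, $|L(H(\bar y\,\cdot))|=M_n$ for each $y$ in the support of $\nu'$. By what has been proved, $H(z)=H_0(yz)$ for each such $y$. Since $H_0$ has a finite, non-empty set of singularities, $\nu'$ has finite support. At one of its atoms $y$, $|g(r\bar y)|$ is of exact order $(1-r)^{-\lambda}$ as $r\to1$. On the other hand \eqref{eq:K} gives $\ln|g(r\bar y)|/\ln\{1/(1-r)\}\to\lambda\nu(\{y\})$. So $\nu$ is the unit mass at $y$, and $f(z)=f_\Theta(yz)$.
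\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

For $0<\gamma<1$ and $v$ in the sector $|\arg v|\le\frac12\pi\gamma$, define
\[
\rho(v)=2\gamma|v|\cos(\gamma^{-1}\arg v).
\]
This is the conformal radius of the sector at $v$. From \eqref{eq:Z}, $Z'(\vartheta)=i(1-\gamma^2)e^{-i\gamma\vartheta}\cos\vartheta$. It follows that $\Re\{Z(\vartheta)v\}$ is least when $\gamma\vartheta=\arg v$, and so
\begin{equation}\label{eq:support}
\rho(v)\le2\Re\{sZ(\vartheta)v\}\qquad(s\ge1,\ |\vartheta|\le\tfrac12\pi).
\end{equation}
There is equality if $\arg v=\gamma\vartheta$ and either $s=1$ or $\vartheta=\pm\frac12\pi$. We also have
\[
\frac{Z'}{Z}=\frac{(1-\gamma^2)\cos\vartheta\,(\sin\vartheta+i\gamma\cos\vartheta)}{|Z|^2}.
\]
Thus $\arg Z$ is increasing, and $Y'=\gamma^{-1}\tan\vartheta$, so that $Y$ is convex. The logarithms of the numbers $sZ(\vartheta)$ in \eqref{eq:support} therefore fill the closed \emph{convex} set
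\[
E=\{u+ix:\ |x|\le\kappa,\ u\ge Y(x)\}.
\]

The next lemma identifies the rapid oscillations that a function in $\C_\gamma$ can carry. Its proof is in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:twoscale}
Let $1<p<1/\gamma$, and let $B_j$ be inner functions tending to $0$ locally uniformly. Weak limits below are in $L^p$ of the circle.
\begin{enumerate}
\item[(i)] If $H_j\in\C_\gamma$ and $H_j\to H$ locally uniformly, then $H_j\to H$ and $B_jH_j\to0$ weakly. Every weak limit point $\psi$ of $\overline{B_j}H_j$ satisfies $|\psi|\le\rho(H)$ a.e.
\item[(ii)] Let $H\in\C_\gamma$, $H\not\equiv0$, and let $\phi$ be measurable with $\sup|\phi|<1$. There exist $H_j\in\C_\gamma$ with $|H_j(0)|=|H(0)|$ such that $H_j\to H$ locally uniformly, $\overline{B_j}H_j\to\phi\rho(H)$ weakly, and $\arg H_j=\arg H$ a.e.\ where $\phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
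Since $\beta<1$ we have $\lambda<1-\gamma$. So we can fix $p\in(1,1/\gamma)$ whose conjugate exponent satisfies $\lambda p'<1$. By Jensen's inequality, the functions $g$ in \eqref{eq:K} are bounded in $L^q$ for some $q>p'$. Weak-$*$ convergence of $\nu$ implies convergence of $\ln g$ in $L^2$. Hence these functions form a compact subset of $L^{p'}$.

Now $[z^n](Hg)=(2\pi)^{-1}\int\bar z^nHg\,d\theta$. Apply Lemma~\ref{lem:twoscale}(i), with powers of $z$ as the $B_j$, to a convergent subsequence of extremal pairs $(H,g)$. This gives $\limsup M_n\le\Lambda$, where
\begin{equation}\label{eq:Lambda}
\Lambda=\sup\Bigl\{\frac1{2\pi}\int_{-\pi}^\pi|g|\,\rho(H)\,d\theta:\ g\text{ as in \eqref{eq:K}},\ H\in\C_\gamma,\ |H(0)|=1\Bigr\}.
\end{equation}
Part (ii), with $\phi=r\bar g/|g|$ and $r\to1$, gives $\liminf M_n\ge\Lambda$. It remains to compute $\Lambda$.

Let $V$ map the disc conformally onto $\Omega$, with $V(0)=0$ and $V'(0)=-r(\Omega)$. For $0<\theta<2\pi$ write $V(e^{i\theta})=|V|e^{i\varphi}$ with $|\varphi|<\pi$. Put
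\[
g_1=(1-z)^{-\lambda},\qquad W_1=g_1\,(-V/z)^{-\lambda/2},\qquad W_1(0)=r(\Omega)^{-\lambda/2}.
\]
Since $\arg(1-z)=\frac12(\theta-\pi)$, on the circle we have
\begin{equation}\label{eq:W1}
\ln(W_1/|g_1|)=-\tfrac12\lambda(\ln|V|+i\varphi)\in\partial E .
\end{equation}
In detail, if $\alpha\le1$ then $\frac12\pi|\lambda|\le\kappa$, the domain $\Omega$ is bounded, and the value in \eqref{eq:W1} is $Y(\frac12\lambda\varphi)-\frac12i\lambda\varphi$. If $\alpha>1$, then $\lambda<0$ and $\partial\Omega$ also contains the two rays $|\lambda\varphi|=2\kappa$, $|V|\ge1$. These correspond to the two straight parts of $\partial E$.

For general $\nu$, define $W$ by $\ln W(z)=\int\ln W_1(yz)\,d\nu(y)$. On the circle, $\ln(W/|g|)$ is an average of values \eqref{eq:W1}, and so lies in $E$. In particular $|\arg W|\le\kappa$, so that $\Re(WH)\ge0$ in the disc for all $H\in\C_\gamma$. By \eqref{eq:support} and Fatou's lemma,
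\[
\frac1{2\pi}\int|g|\rho(H)\,d\theta\le\frac1\pi\int\Re(WH)\,d\theta\le2\Re\{W(0)H(0)\}\le2r(\Omega)^{-\lambda/2}.
\]

To obtain equality take $g=g_1$, and define the odd function $\vartheta(\theta)$ by $\arg W_1=\arg Z(\vartheta)$. Let $H\in\C_\gamma$ have boundary argument $\gamma\vartheta(\theta)$ and $H(0)=1$. By \eqref{eq:W1}, there is equality in \eqref{eq:support} almost everywhere. Moreover $W_1\in\mathbb H^{p'}$. This is clear when $\Omega$ is bounded. Otherwise $\Omega$ coincides near infinity with a sector of opening less than $2\pi$, so $(1-z)^2V$ is bounded, and hence so is $W_1$. Thus $W_1H\in\mathbb H^1$, and the other two inequalities are equalities as well.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

Here $0<\alpha<1<\beta<2-\alpha$ and $\gamma=\alpha$. We compare with $f^*=(1+z)^\alpha(1-z)^{-\beta}$, for which $A_n\sim2^\alpha n^{\beta-1}/\Gamma(\beta)$. The corresponding member of $\C_\alpha$ is $H^*=\{(1+z)/(1-z)\}^\alpha$, and its polynomial \eqref{eq:R} for $\chi=0$ is
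\[
R^*(\theta)=\sum_{k=1}^nA_{n-k}\sin(k\theta).
\]
It turns out that $R^*$ has the wrong sign only near $z=-1$, and we magnify that point. Let $c=\frac12(1+\alpha)$, and define $\varepsilon=\varepsilon_n>0$ by
\begin{equation}\label{eq:eps}
2^\lambda A_n\varepsilon^{1-\alpha}=2c,\qquad\text{so that}\qquad\varepsilon^{1-\alpha}\sim(1+\alpha)\Gamma(\beta)2^{-\beta}n^{1-\beta}.
\end{equation}
Then $\varepsilon\to0$, and $n\varepsilon\to\infty$ because $\alpha+\beta<2$. Introduce the variable $\xi$, with $\Re\xi>0$, by $\varepsilon\xi=(1+z)/(1-z)$. On the boundary $\xi=iy$ and $\varepsilon y=\cot(\frac12\theta)$. For $H\in\C_\alpha$ put
\[
H(z)=\varepsilon^\alpha h(\xi),\qquad w=\frac{H}{H^*}=\frac{h}{\xi^{\alpha}},\qquad U(y)=\Re(\xi w)=-y\Im w\ge0 .
\]
Also let $S_n(y)=2^\lambda\varepsilon^{-\alpha}R^*(\theta)$ and $B_n(\xi)=z^n$. The inner functions $B_n$ tend to $0$ locally uniformly in the half-plane. By \eqref{eq:basicre},
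\begin{equation}\label{eq:I}
\Re L(H)-A_n\Re H(0)=\frac{2^{-\lambda}\varepsilon^{1+\alpha}}{\pi}I_n(h),\qquad I_n(h)=\int_{-\infty}^\infty\frac{2S_n\Im w}{1+\varepsilon^2y^2}\,dy .
\end{equation}
By \eqref{eq:cone}, $M_n-A_n$ is the maximum of the left side divided by $\Re H(0)$. In view of \eqref{eq:eps}, we must show that the maximum of $I_n(h)/\Re H(0)$ tends to $\pi\alpha(1-\alpha)$. The following estimates are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:sine}
\begin{enumerate}
\item[(i)] $S_n(y)=cy-\Im(\overline{B_n}\,\xi^\alpha)+|y|^\alpha e_n(y)$, where the $e_n$ are uniformly bounded on bounded sets and $e_n(y)\to0$ for $y\ne0$.
\item[(ii)] There are $X_0,c_0>0$ such that $S_n(y)/y\ge c_0/(1+\varepsilon^2y^2)$ for $|y|\ge X_0$ and all large $n$.
\end{enumerate}
\end{lemma}

We use Lemma~\ref{lem:twoscale} in the half-plane, with $\xi=1$ as base point. Suppose that $h_n\to h$ locally uniformly and $\overline{B_n}h_n\to\psi$ weakly. We have the identity
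\[
-2\Im(\overline{B_n}\xi^\alpha)\Im w_n=\Re(\overline{B_n}h_n)-\Re\bigl(\overline{B_nh_n}\,\xi^\alpha/\bar\xi^{\alpha}\bigr).
\]
Hence Lemmas~\ref{lem:twoscale}(i) and~\ref{lem:sine}(i) give, for each fixed $X$,
\begin{equation}\label{eq:window}
\int_{-X}^X\frac{2S_n\Im w_n}{1+\varepsilon^2y^2}\,dy\longrightarrow\int_{-X}^X\bigl\{\Re\psi-2c\Re(\xi^{1-\alpha}h)\bigr\}\,dy .
\end{equation}
Finally, let $\zeta=\frac12(\xi+\sqrt{\xi^2+4})$. On the imaginary axis, $\zeta=e^{i\vartheta}$ with $y=2\sin\vartheta$ when $|y|\le2$, and $\zeta=\pm it$ with $t>1$ when $\pm y>2$.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
\emph{Lower bound.} Apply Lemma~\ref{lem:twoscale}(ii) to $h=\zeta^\alpha$, with $\phi=r\in(0,1)$ for $|y|<2$ and $\phi=0$ elsewhere. The resulting functions $h_n$ have $\Im w_n=0$ for $|y|>2$. Now $\int_{-2}^2\rho(h)\,dy=2\pi\alpha$. Also $\xi^{1-\alpha}h=\xi+\alpha/\xi+\mathcal O(\xi^{-3})$, and the real part of this function vanishes for $|y|>2$. So Cauchy's theorem gives $\int_{-2}^2\Re(\xi^{1-\alpha}h)\,dy=\pi\alpha$. By \eqref{eq:window},
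\[
I_n(h_n)\to2\pi\alpha r-\pi\alpha(1+\alpha).
\]
The functions $\ln(h_n/h)$ have uniformly bounded imaginary parts, and they extend by reflection to the Riemann sphere slit along $[-2i,2i]$. They therefore tend to $0$ uniformly near infinity. Hence the corresponding disc functions have value $\varepsilon^\alpha h_n(1/\varepsilon)\to1$ at the origin. Letting $r\to1$ gives the lower bound.

\emph{Upper bound.} Now let $h_n$ correspond to the extremal function $H_0$ of Theorem~\ref{thm:main}. It is real on the positive axis, $w_n(1/\varepsilon)=1$, and $I_n(h_n)\ge0$. We first show that $h_n(1)$ is bounded. Let
\[
N_n=\int_{-\infty}^\infty\frac{U_n(y)\,dy}{(1+\varepsilon^2y^2)^2}.
\]
By Lemma~\ref{lem:sine}(ii), the integrand of $I_n$ is at most $-2c_0U_n/(1+\varepsilon^2y^2)^2$ for $|y|\ge X_0$. For $|y|\le X_0$, both this integrand and $U_n$ are $\mathcal O(|h_n|)$. Since $|h_n|\le\sec(\frac12\pi\alpha)\Re h_n$, the inequality $I_n\ge0$ and Poisson's formula yield
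\begin{equation}\label{eq:N}
N_n\le C\int_{-X_0}^{X_0}|h_n|\,dy\le C_1h_n(1).
\end{equation}
The function $\xi w_n=\xi^{1-\alpha}h_n$ has non-negative real part, and its Herglotz measure is $U_n\,dy$ together with a possible mass at infinity. Since $U_n$ is even, $w_n(\xi)=b+\pi^{-1}\int U_n(y)(\xi^2+y^2)^{-1}dy$ for a constant $b$. Subtracting the value at $\xi=1/\varepsilon$, we get
\[
w_n(\xi)=1+\frac{1-\varepsilon^2\xi^2}{\pi}\int_{-\infty}^\infty\frac{U_n(y)\,dy}{(\xi^2+y^2)(1+\varepsilon^2y^2)} .
\]
Consequently
\begin{equation}\label{eq:wbound}
1\le w_n(t)\le1+\frac{N_n}{\pi t^2}\qquad(1\le t\le1/\varepsilon).
\end{equation}
Harnack's inequality for $h_n^{1/\alpha}$ gives $h_n(1)\le t^\alpha h_n(t)=t^{2\alpha}w_n(t)$. Fix $t\ge1$ with $C_1t^{2\alpha-2}\le\frac12\pi$. Then \eqref{eq:N} and \eqref{eq:wbound} give $N_n\le2C_1t^{2\alpha}$ for large $n$, and so $h_n(1)$ is bounded.

Pass to a subsequence along which $I_n(h_n)$ tends to its upper limit, $h_n\to h$, and $\overline{B_n}h_n\to\psi$ weakly. By \eqref{eq:wbound}, $h(t)/t^\alpha\to1$ as $t\to\infty$. Vitali's theorem then gives $X^{-\alpha}h(Xe^{i\varphi})\to e^{i\alpha\varphi}$ for $|\varphi|<\frac12\pi$. Schwarz's lemma for $h^{1/\alpha}$ gives $|h(Xe^{i\varphi})|\le h(X)(2/\cos\varphi)^\alpha$. Define
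\[
W=\tfrac12\bigl\{(1+\alpha)\zeta^{1-\alpha}-(1-\alpha)\zeta^{-1-\alpha}\bigr\}=c\,\xi^{1-\alpha}+\tfrac12\alpha(1-\alpha)\xi^{-1-\alpha}+\mathcal O(\xi^{-3-\alpha}).
\]
For $|y|\le2$ we have $W=Z(\vartheta)$. For $\pm y>2$ we have $W=sZ(\pm\frac12\pi)$, where $s\ge1$ by the weighted arithmetic--geometric mean inequality. Thus \eqref{eq:support} gives $|\psi|\le\rho(h)\le2\Re(Wh)$ almost everywhere. For $X\ge X_0$, the part $|y|>X$ of $I_n$ is non-positive. Therefore, by \eqref{eq:window} and Cauchy's theorem,
\[
\limsup I_n(h_n)\le2\Re\int_{-X}^X(W-c\xi^{1-\alpha})h\,dy=2\Re\int_{-\pi/2}^{\pi/2}\bigl[\xi(W-c\xi^{1-\alpha})h\bigr]_{\xi=Xe^{i\varphi}}\,d\varphi .
\]
As $X\to\infty$, the right side tends to $\pi\alpha(1-\alpha)$ by dominated convergence.
\end{proof}

\section{Proofs of Lemmas \ref{lem:local}, \ref{lem:twoscale} and \ref{lem:sine}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:local}]
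Write $f_\chi=H_\chi(1-z)^{-\lambda}$ and $R=R_{\chi_0}$. By Lemmas~\ref{lem:bang} and~\ref{lem:slope}, $R(0)=0<R'(0)$. Fix a small $\delta>0$ such that $R'>0$ on $[-2\delta,2\delta]$. For $\chi$ near $\chi_0$, the polynomial $R_\chi$ has just one zero $s$ in this interval. It passes from negative to positive there, and $s\to0$ as $\chi\to\chi_0$.

We rotate $f_\chi$ so as to bring its $n$th coefficient into the direction $\chi_0$. For $\chi\neq\chi_0$ let
\[
\sigma=\frac{\chi-\chi_0}{n+\frac12\lambda},\qquad
w(z)=\frac{e^{-i\lambda\sigma/2}f_\chi(e^{-i\sigma}z)}{f_{\chi_0}(z)}
=\frac{H_\chi(e^{-i\sigma}z)}{H_{\chi_0}(z)}\left\{\frac{e^{-i\sigma/2}(1-z)}{1-e^{-i\sigma}z}\right\}^\lambda .
\]
Then
\begin{equation}\label{eq:rot}
|w(0)|=1,\qquad\Re\,e^{-i\chi_0}[z^n](f_{\chi_0}w)=\mu(\chi).
\end{equation}
The last factor of $w$ is positive on the circle, except on the short arc between $\theta=0$ and $\theta=\sigma$. So by \eqref{eq:onesided}, $R\Im w\le0$ for $\delta\le|\theta|\le\pi$.

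Put $t_1=s+\sigma$ and $t_2=\sigma$. For $\Im\theta>0$ define $F$ by
\[
w(e^{i\theta})=F(\theta)(1-t_1/\theta)^{-\alpha}(1-t_2/\theta)^{-\lambda}.
\]
The argument of $F$ is bounded, uniformly in $\chi$. By \eqref{eq:bang} it vanishes on $(-\frac32\delta,\frac32\delta)$ when $\chi$ is close to $\chi_0$. Hence $F$ extends by reflection to $|\theta|<\frac32\delta$. As $\chi\to\chi_0$ we have $\ln F\to0$ in the upper half-plane, and so, by normality, $F\to1$ uniformly on $|\theta|\le\delta$.

In \eqref{eq:basic}, move the path to the real axis, but replace $[-\delta,\delta]$ by the upper semicircle $\mathcal S$ from $-\delta$ to $\delta$. On the real part of the path $Rw$ has only integrable singularities, since $R/H_{\chi_0}$ is bounded. This part makes a non-positive contribution to the real part of \eqref{eq:basic}. Thus, by \eqref{eq:rot} and reflection,
\begin{align*}
\mu(\chi)-\mu(\chi_0)&\le\frac1\pi\Im\int_{\mathcal S}R\,w\,d\theta\\
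&=-\frac1{2\pi i}\oint_{|\theta|=\delta}R(\theta)F(\theta)(1-t_1/\theta)^{-\alpha}(1-t_2/\theta)^{-\lambda}\,d\theta\\
&=-\tfrac12R'(0)F(0)\bigl\{\alpha t_1^2+\lambda t_2^2+(\alpha t_1+\lambda t_2)^2\bigr\}+\mathcal O(|t_1|^3+|t_2|^3).
\end{align*}
The last line comes from expanding the two binomials in powers of $1/\theta$ and using $R(0)=0$. Since $t_1,t_2\to0$ and $t_2\ne0$, it is negative for all $\chi\ne\chi_0$ close to $\chi_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:twoscale}]
(i) The sequences in question are bounded in $L^p$. The first two assertions follow on testing against Poisson kernels. For the third, let $x=e^{i\vartheta}$ with $|\vartheta|<\frac12\pi$, and for $|t|=1$ let
\[
k(t)=|1-xt|^2\left(\frac{x+t}{1-xt}\right)^{1-\gamma}=-x^{-\gamma}t^{-1}(1-xt)^{1+\gamma}(1+\bar xt)^{1-\gamma}=-x^{-\gamma}\bar t+k_0(t).
\]
Here $k_0$ is analytic in the disc and continuous on its closure, with $k_0(0)=2Z(\vartheta)$. The function $(x+t)/(1-xt)$ has positive real part in the disc, so $|\arg k|\le\kappa$. Hence $\Re\{k(\tau B_j)H_j\}\ge0$ on the circle for every $|\tau|=1$. Take the Poisson integral $P$ of this inequality at a point $z_0$, and pass to the limit. The result is
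\[
\Re\{x^{-\gamma}\bar\tau P[\psi](z_0)\}\le2\Re\{Z(\vartheta)H(z_0)\}.
\]
Optimising over $\tau$ and $\vartheta$ gives $|P[\psi](z_0)|\le\rho(H(z_0))$. It remains to take radial limits.

(ii) Let $q=H^{1/\gamma}$, so that $|\gamma H(1+\bar q/q)|=\rho(H)$ on the circle. Choose a measurable $b$ with $|b|\le|\phi|$ and $\gamma H(1+\bar q/q)b=\phi\rho(H)$. Put
\[
\Phi(\theta,t)=\gamma\ln\frac{1+(\bar q/q)bt}{1-bt}=\sum_{k\ge1}\phi_k(\theta)t^k,\qquad\Phi_j=\Phi(\theta,B_j(e^{i\theta})).
\]
The series converges uniformly for $|t|\le1$, and $H\phi_1=\phi\rho(H)$. We have
\[
He^{\Phi}=\Bigl\{i\Im q+\frac{1+bt}{1-bt}\Re q\Bigr\}^\gamma,
\]
and so $|\arg H+\Im\Phi_j|\le\frac12\pi\gamma$. Let $\ell_j\in\mathbb H^2$ satisfy $\Im\ell_j=\Im\Phi_j$ and $\Re\ell_j(0)=0$, and put $H_j=He^{\ell_j}\in\C_\gamma$. Then $|H_j(0)|=|H(0)|$, and $\arg H_j=\arg H$ where $\phi=0$.

Each Maclaurin coefficient of $B_j^k$ tends to $0$ as $j\to\infty$. On approximating $\phi_k$ by trigonometric polynomials, we see that the part of $\phi_kB_j^k$ with non-positive frequencies tends to $0$ in $L^2$. The same therefore holds for $\Phi_j$, and it follows that $\ell_j-\Phi_j\to0$ in $L^2$. In particular $\ell_j\to0$ weakly, so $H_j\to H$ locally uniformly. Furthermore $H_j-He^{\Phi_j}$ tends to $0$ in measure and is bounded in $L^{p_1}$ for some $p_1>p$, so it tends to $0$ in $L^p$. Finally $B_j^k\to0$ weak-$*$ in $L^\infty$ for each integer $k\ne0$. Expanding $e^\Phi$ in powers of $t$ now gives $\overline{B_j}He^{\Phi_j}\to H\phi_1$ weakly.
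\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sine}]
By symmetry assume $0<\theta<\pi$, and write $x=\pi-\theta$. We have $A_j-A_{j-1}=A_j(\alpha,\beta-1,1)$, where $0<\beta-1<1$. The representation \cite[Lemma~2.1]{D1}, obtained by collapsing Cauchy's contour onto the two cuts, states that for $j\ge1$
\begin{multline*}
\pi(A_j-A_{j-1})=\sin\{\pi(\beta-1)\}\int_0^\infty(e^s-1)^{1-\beta}(e^s+1)^\alpha e^{-js}\,ds\\
+(-1)^{j+1}\sin(\pi\alpha)\int_0^\infty(e^s-1)^\alpha(e^s+1)^{1-\beta}e^{-js}\,ds .
\end{multline*}
With $t=\pm e^{-s}$ this becomes $A_j-A_{j-1}=\int_{-1}^1t^jq(t)\,dt$, where $q$ is real and
\[
|q(t)|\le(1+t)^\alpha(1-t)^{1-\beta}|t|^{\beta-\alpha-2}.
\]
Hence, for $|z|<1$,
\[
\sum_{k=1}^nA_{n-k}z^{-k}=z^{-n}f^*-\sum_{k\ge0}A_{n+k}z^k
=z^{-n}f^*-\frac{A_n}{1-z}-\int_{-1}^1\frac{t^{n+1}z\,q(t)\,dt}{(1-z)(1-tz)} .
\]
Letting $z\to e^{i\theta}$ and taking imaginary parts, we obtain
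\begin{equation}\label{eq:exact}
R^*=\tfrac12\cot(\tfrac12\theta)\,(A_n+D_n)-\Im(z^{-n}f^*),\qquad D_n=\int_{-1}^1\frac{t^{n+1}(1-t)q(t)}{|1-tz|^2}\,dt .
\end{equation}
Up to constant factors, $|1-tz|^2$ is at least $\theta^2$ for $t>0$, and at least $(1+t)^2+x^2$ for $t<0$. Therefore
\begin{equation}\label{eq:D}
|D_n|\le C\bigl(n^{\beta-3}\theta^{-2}+\min\{x^{\alpha-1},\,n^{-1-\alpha}x^{-2}\}\bigr).
\end{equation}

For bounded $y$, $x$ is comparable to $\varepsilon y$, and $f^*=2^{-\lambda}(\varepsilon\xi)^\alpha(1+\varepsilon\xi)^\lambda$. So \eqref{eq:eps}, \eqref{eq:exact} and \eqref{eq:D} give the formula in (i), with
\[
|e_n(y)|\le C\bigl(\varepsilon+n^{-2}+\min\{1,(n\varepsilon y)^{-1-\alpha}\}\bigr).
\]
This proves (i), because $n\varepsilon\to\infty$.

Since $\sin\theta=2\varepsilon y/(1+\varepsilon^2y^2)$, assertion (ii) is equivalent to $R^*\ge c_1A_n\sin\theta$ for $y\ge X_0$, with some $c_1>0$. We have $|f^*|\le Cx^\alpha\theta^{-\beta}$, so \eqref{eq:exact} and \eqref{eq:D} give
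\[
R^*=\tfrac12A_n\cot(\tfrac12\theta)\Bigl\{1+\mathcal O\bigl((n\theta)^{-2}+(n\theta)^{1-\beta}x^{\alpha-1}\bigr)\Bigr\}.
\]
For $\theta\ge\frac12\pi$ the error term is $\mathcal O(n^{-2}+y^{\alpha-1})$ by \eqref{eq:eps}. For $T/n\le\theta\le\frac12\pi$ it is $\mathcal O(T^{1-\beta})$. With $X_0$ and $T$ fixed and large, the required inequality therefore holds for $\theta\ge T/n$, $y\ge X_0$. Finally, by convergence of Riemann sums,
\[
\frac{R^*(t/n)}{t\,n^\beta}\longrightarrow\frac{2^\alpha}{\Gamma(\beta)}\int_0^1(1-s)^{\beta-1}\frac{\sin(st)}t\,ds
\]
uniformly for $0<t\le T$. The limit extends continuously to $[0,T]$. It is positive there, because $(1-s)^{\beta-1}$ is non-negative and strictly decreasing. Hence $R^*\ge c_2n^{\beta+1}\theta$ for $\theta\le T/n$, with $c_2>0$, and this completes the proof.
\end{proof}

\section{Explicit evaluations}

\begin{proof}[Proof of Corollary \ref{cor}]
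Part (i) is the case $d=0$ of Theorem~\ref{thm:main}. For (ii), let
\[
P(z)=\frac{1-z^{n+1}}{(1-z)(1-z^n)},\qquad P(e^{i\theta})=\frac{i\sin\{\frac12(n+1)\theta\}}{2\sin(\frac12\theta)\sin(\frac12n\theta)} .
\]
The zeros and poles of $P$ interlace on the circle, so $\Re P>0$ in the disc. When $\beta=1$, the function in (ii) is $P^\alpha(1-z)^{-\lambda}$, which has the form \eqref{eq:fTheta}. Its coefficients are $a_0=\dots=a_{n-1}=1$ and $a_n=1+\alpha$. The polynomial in \eqref{eq:sign} is
\[
\sum_{k=1}^n\sin(k\theta)=\frac{\sin(\frac12n\theta)\sin\{\frac12(n+1)\theta\}}{\sin(\frac12\theta)} .
\]
This has the sign of $\Im P$, so \eqref{eq:sign} holds.

For (iii), let
\[
Q(z)=(1-z^n)^{1+\alpha}(1+z^n)^{1-\beta}(1-z^{n+1})^\lambda=1-(\alpha+\beta)z^n+\mathcal O(z^{n+1}).
\]
The function $Q(z)(1-z)^{-\lambda}$ is bounded, and on the circle
\[
-z^{-n}Q(z)(1-z)^{-\lambda}=|1-z^n|^2\left(\frac{1+z^n}{1-z^n}\right)^{1-\beta}P^\lambda .
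\]
The argument of the right side is at most $\frac12\pi(1-\beta+\lambda)=\kappa$ in modulus. Multiplying by $H\in\C_\alpha$ and integrating gives $\Re L(H)\le(\alpha+\beta)\Re H(0)$. Hence $M_n=\mu(0)\le\alpha+\beta$. The value $M_1=A_1=\alpha+\beta$ follows from (i).
\end{proof}

As a last illustration, take $n=2$ and $\alpha<\beta<2-\alpha$. The polynomial in \eqref{eq:sign} is $(a_1+2\cos\theta)\sin\theta$. With $d=1$, the condition reads $-2\cos\theta_1=a_1=\lambda-2\alpha\cos\theta_1$, so $a_1=\lambda/(1-\alpha)$. Then \eqref{eq:fTheta} gives the Fekete--Szeg\H{o} type bound
\[
M_2=2\alpha+\frac\lambda2+\frac{\lambda^2}{2(1-\alpha)} .
\]
This exceeds $A_2$ by $\alpha(2-\alpha-\beta)^2/\{2(1-\alpha)\}$, in agreement with the threshold in \eqref{eq:known}.

\end{document}
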